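\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{}[theorem]

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{subproof}{%
  \begin{proof}\renewcommand{\qedsymbol}{$\lozenge$}%
}{%
  \end{proof}%
}

\begin{document}
\title{A short proof of the characterisation of $t$-spikes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{05B35}

\begin{abstract}
  Suppose that any $t$ elements of a matroid lie in a circuit of size~$2t$ and in a cocircuit of size~$2t$.
  Brettell, Campbell, Chun, Grace, and Whittle proved that such a matroid, if large enough, is a \emph{$t$-spike}: its elements can be paired so that any $t$ of the pairs together form both a circuit and a cocircuit.
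  We give a short, self-contained proof that uses no Ramsey theory, and shows that $(2t+1)^{t+1}$ elements suffice.
  The same proof yields the extension, due to Brettell and Grace, to circuits and cocircuits of different sizes.
\end{abstract}

\maketitle

\section{Introduction}

Let $t$ be a positive integer.
A \emph{$t$-spike} is a matroid whose ground set can be divided into at least $t$ disjoint pairs so that any $t$ of the pairs together form both a circuit and a cocircuit.
The $2$-spikes are the familiar tipless spikes.
A matroid has the \emph{$(t,\ell)$-property} when any $t$ of its elements lie in a circuit of size~$\ell$, and also in a cocircuit of size~$\ell$.
Evidently, a $t$-spike has the $(t,2t)$-property.
For large matroids, the converse was established by Miller~\cite{miller} when $t=2$, and by Brettell, Campbell, Chun, Grace, and Whittle~\cite[Theorem~1.1]{bccgw} for all~$t$.

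The purpose of this note is to give a short proof of the latter theorem, in the following explicit form:

\begin{theorem}
  \label{mainthm}
  Let $t$ be a positive integer, and let $M$ be a matroid with the $(t,2t)$-property.
  If $|E(M)| \ge (2t+1)^{t+1}$, then $M$ is a $t$-spike.
\end{theorem}

\noindent
The threshold obtained in \cite{bccgw} is defined by iterating hypergraph Ramsey numbers.
Ours is far smaller, but it is not sharp: when $t=2$, the best possible threshold is $13$~\cite{miller}.

It takes no extra work to let the circuits and cocircuits have different sizes.
A matroid has the \emph{$(s,2s,t,2t)$-property} when any $s$ of its elements lie in a circuit of size~$2s$, and any $t$ lie in a cocircuit of size~$2t$.
It is an \emph{$(s,t)$-spike} when its ground set can be divided into at least $\max\{s,t\}$ disjoint pairs so that any $s$ of the pairs form a circuit, and any $t$ form a cocircuit.
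Confirming a conjecture from \cite{bccgw}, Brettell and Grace~\cite{bg} showed that all large enough matroids with the $(s,2s,t,2t)$-property are $(s,t)$-spikes.
We prove the next version of their result; Theorem~\ref{mainthm} is the case $s=t$.

\begin{theorem}
  \label{stthm}
  Let $s$ and $t$ be positive integers, and let $M$ be a matroid with the $(s,2s,t,2t)$-property.
  If $|E(M)| \ge (2t+1)^{s+1}$, then $M$ is an $(s,t)$-spike.
\end{theorem}

The proofs in \cite{bccgw} and \cite{bg}, which are the only earlier ones we know for general~$t$, share a strategy.
They use the sunflower lemma to obtain disjoint cocircuits, and then rank estimates and circuit elimination to obtain many well-behaved pairs.
Repeated applications of Ramsey's theorem for hypergraphs refine these pairs to a partial spike, called an \emph{echidna}, which is finally extended, one pair at a time, to the whole matroid.

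Our approach is to define all the pairs at the outset.
Call two elements \emph{twins} if they belong to the same $2t$-element cocircuits.
If an element has no twin, then this is witnessed by at most $2t$ such cocircuits, and hence inside a set~$X$ of at most $4t^2$ elements.
But a circuit through the element can be forced to have at most two elements in $X$, and such a circuit meets one of the witnesses exactly once.
So every element has a twin, and the theorem follows quickly.
No sunflowers, Ramsey theory, or extension argument are needed, and there are no special cases.

Two ideas are taken from \cite{bccgw}.
One is to control a circuit by making it pass through several disjoint cocircuits~\cite[Theorem~3.3 and Lemma~5.3]{bccgw}.
The other is the orthogonality argument, at the very end of our proof, that transfers the pairing from cocircuits to circuits~\cite[Lemmas~4.3 and~4.4]{bccgw}.
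Both arguments are given in full here.

After fixing conventions in Section~\ref{sec:prelims}, we find disjoint cocircuits avoiding a prescribed set in Section~\ref{sec:disjoint}.
Section~\ref{sec:twins} shows that twins exist, and Section~\ref{sec:main} completes the proof of Theorem~\ref{stthm}.

\section{Preliminaries}
\label{sec:prelims}

All matroids are finite, and we rely only on the following basic facts, for which see Oxley~\cite{oxley}.
The cocircuits of a matroid are the complements of its hyperplanes, and every non-spanning set lies in a hyperplane.
An intersection of flats is a flat, and if $F' \subsetneq F$ are flats, then $r(F') < r(F)$.
Lastly, a circuit and a cocircuit that share an element share at least two; this is \emph{orthogonality}.

One set \emph{avoids} another if the two are disjoint, and \emph{meets} it otherwise.
A \emph{transversal} of a collection of pairwise disjoint non-empty sets consists of one element from each of them.

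\section{Disjoint cocircuits}
\label{sec:disjoint}

The next lemma plays the role that \cite[Lemma~3.2]{bccgw} has in the earlier proofs, with a chain of flats in place of a sunflower.

\begin{lemma}
  \label{lem:disjoint}
  Let $\ell \ge 1$ and $k \ge 0$ be integers, let $M$ be a matroid in which every element lies in an $\ell$-element cocircuit, and let $X \subseteq E(M)$.
  If $|E(M)| \ge (\ell+1)^k(|X|+1)$, then $M$ has $k$ pairwise disjoint cocircuits that avoid $X$.
\end{lemma}

\begin{proof}
  We use induction on $k$, the case $k=0$ being trivial.
  Let $k \ge 1$ and $m=|X|+1$, so $|E(M)| > \ell m$.
  Set $F_0=E(M)$.
  For $i=1,\dotsc,m$ in turn, choose an $\ell$-element cocircuit~$D_i$ that meets $F_{i-1}$, and set $F_i=F_{i-1}-D_i$.
  Each choice is possible because $|F_{i-1}| \ge |E(M)|-\ell(i-1)>0$.

  The sets $F_0 \supsetneq F_1 \supsetneq \dotsb \supsetneq F_m$ are flats, as each is obtained from the previous one by intersecting with a hyperplane.
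  Hence
  \[r(F_m \cup X) \le r(F_m)+|X| \le r(M)-m+|X| = r(M)-1,\]
  so some hyperplane contains $F_m \cup X$.
  Its complement is a cocircuit~$D$ that avoids $X$ and is contained in $D_1 \cup \dotsb \cup D_m$.
  In particular, $|X \cup D|+1 \le (\ell+1)m$, and so $|E(M)| \ge (\ell+1)^{k-1}(|X \cup D|+1)$.
  By induction, there are $k-1$ pairwise disjoint cocircuits that avoid $X \cup D$.
  Together with $D$, these are the required cocircuits.
\end{proof}

Although we will not need it, the finiteness result \cite[Corollary~3.4]{bccgw} follows at once.

\begin{corollary}
  Let $t$ and $\ell$ be positive integers with $\ell<2t$.
  A matroid with the $(t,\ell)$-property has fewer than $(\ell+1)^t$ elements.
\end{corollary}

\begin{proof}
  Otherwise the matroid has more than $t$ elements, so each element lies in an $\ell$-element cocircuit, and Lemma~\ref{lem:disjoint}, with $X=\emptyset$, gives $t$ pairwise disjoint cocircuits.
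  A transversal of these lies in an $\ell$-element circuit, and orthogonality gives $\ell \ge 2t$; a contradiction.
\end{proof}

\section{Twins}
\label{sec:twins}

Throughout this section and the next, $s$ and $t$ are positive integers.

\begin{definition}
  Let $M$ be a matroid with the $(s,2s,t,2t)$-property.
  A cocircuit of $M$ is \emph{small} if it has exactly $2t$ elements.
  Distinct elements $x$ and $y$ of $M$ are \emph{twins} if every small cocircuit contains both or neither of them.
\end{definition}

\noindent
Provided $|E(M)| \ge t$, any set of at most $t$ elements extends to a $t$-element set, and therefore lies in a small cocircuit.

\begin{lemma}
  \label{lem:twins}
  Let $M$ be a matroid with the $(s,2s,t,2t)$-property.
  If $|E(M)| \ge (2t+1)^{s+1}$, then every element of $M$ has a twin.
\end{lemma}

\begin{proof}
  Suppose that $x$ has no twin, and let $D$ be a small cocircuit containing~$x$.
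  For each $y \in D-\{x\}$, there is a small cocircuit~$D_y$ that contains exactly one of $x$ and $y$.
  Let
  \[X = D \cup \bigcup_{y \in D-\{x\}} D_y.\]
  Then $|X|+1 \le 4t^2+1 \le (2t+1)^2$.
  So Lemma~\ref{lem:disjoint}, with $\ell=2t$ and $k=s-1$, provides $s-1$ pairwise disjoint cocircuits that avoid $X$.

  Let $C$ be a $2s$-element circuit containing $x$ and a transversal of these $s-1$ cocircuits.
  By orthogonality, $C$ has at least two elements in each of them, so $|C \cap X| \le 2s-2(s-1)=2$.
  By orthogonality with $D$, the circuit~$C$ also contains some $y \in D-\{x\}$.
  Thus $C \cap X=\{x,y\}$.
  As $D_y \subseteq X$, it follows that $C \cap D_y = \{x,y\} \cap D_y$.
  This set has exactly one element, which contradicts orthogonality.
\end{proof}

\section{Matroids with the \texorpdfstring{$(s,2s,t,2t)$}{(s,2s,t,2t)}-property}
\label{sec:main}

It remains to check that the twins are the pairs of an $(s,t)$-spike.
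For convenience, we repeat the statement of Theorem~\ref{stthm}.

\begin{theorem}
  Let $M$ be a matroid with the $(s,2s,t,2t)$-property.
  If $|E(M)| \ge (2t+1)^{s+1}$, then $M$ is an $(s,t)$-spike.
\end{theorem}

\begin{proof}
  Partition $E(M)$ into \emph{classes}, placing two elements in the same class precisely when they lie in the same small cocircuits.
  Then every small cocircuit is a union of classes and, by Lemma~\ref{lem:twins}, every class has at least two elements.
  Observe also that
  \[|E(M)| \ge 3^s(2t+1) \ge (2s+1)(2t+1) > 4s+2t.\]

  \begin{sublemma}
    \label{cocircuits}
    Every class has size two, and the union of any $t$ classes is a cocircuit.
  \end{sublemma}

  \begin{subproof}
    Given at most $t$ classes, some small cocircuit contains a transversal of them, and hence contains their union.
    Since $|E(M)|>2t$, there must therefore be more than $t$ classes.
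    Now take any $t$ classes.
    Each has at least two elements, and their union lies in a cocircuit of size~$2t$.
    So each has exactly two elements, and their union equals this cocircuit.
  \end{subproof}

  \begin{sublemma}
    \label{circuits}
    The union of any $s$ classes is a circuit.
  \end{sublemma}

  \begin{subproof}
    Let $A_1,\dotsc,A_s$ be distinct classes, and let $C$ be a $2s$-element circuit containing a transversal of them.
    There are $|E(M)|/2>2s+t$ classes, and $C$ meets at most $2s$ of these, so we can choose a union~$Y$ of $t-1$ classes that avoid $C$.
    For each $i \in \{1,\dotsc,s\}$, the set $A_i \cup Y$ is a cocircuit by \ref{cocircuits}, and its intersection with $C$ is a non-empty subset of the pair $A_i$.
    By orthogonality, $A_i \subseteq C$.
    Since $|C|=2s$, we have $C=A_1 \cup \dotsb \cup A_s$.
  \end{subproof}

  By \ref{cocircuits} and \ref{circuits}, the classes, of which there are more than $\max\{s,t\}$, exhibit $M$ as an $(s,t)$-spike.
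\end{proof}

\end{document}
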